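\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{prob}{Problem}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ck}{\mathcal{C}_{\geq k}}

\begin{document}

\title{\bf Feasible parameters, long cycles and long paths\\ without connectivity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
A graph parameter is feasible if (I) it never decreases under a Kelmans operation and (II) it increases when an edge is added. Ai, Lei, Ning and Shi proved that, among $2$-connected graphs of order $n\geq k$ and circumference less than $k$, such a parameter is maximized only by graphs $W_{n,k,s}=K_s\vee(K_{k-2s}\cup(n-k+s)K_1)$. They asked what happens for connected and for general graphs. We answer this question exactly, and we also remove condition (II).\\
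(i) For $n\geq k\geq5$, a graph maximizes some feasible parameter among all graphs of order $n$ and circumference less than $k$ if and only if it is connected, each block is a clique of order less than $k$ or a graph $W_{m,k,s}$, and any two blocks, other than a pair $K_{k-1},K_2$, have clique numbers with sum at least $k+2$. We may also bound the number of blocks and their minimum degree, and there is a parallel theorem for paths.\\
(ii) The blocks have the same form when the circumference, the longest path and the matching number are bounded simultaneously.\\
(iii) For parameters satisfying only (I), we determine the smallest list of graphs that always contains a maximizer, for cycles and for paths, in connected and in general graphs.

As an application, we find the maximum of every nondecreasing convex degree sum over graphs with no long cycle or no long path, for every order.
\end{minipage}
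\end{center}

\section{Introduction}

Ai, Lei, Ning and Shi \cite{ALNS} showed that one family of graphs solves many extremal problems on long cycles at once. Their theorem assumes that the graph is $2$-connected and that the parameter grows when edges are added. The purpose of this paper is to find the exact form of the theorem without the first assumption, and then without both. We begin with the background.

\subsection{Tur\'an-type theorems on paths and cycles}

Let $P_k$ be the path of order $k$ and let $\Ck$ be the family of cycles of length at least $k$. For integers $0\leq s\leq (k-1)/2$ and $m\geq k-s$, put
\[
W_{m,k,s}=K_s\vee\bigl(K_{k-2s}\cup(m-k+s)K_1\bigr).
\]
Erd\H{o}s and Gallai \cite{EG59} bounded the size of $P_k$-free and $\Ck$-free graphs. The exact values for every order are due to Faudree and Schelp \cite{FS75}, Woodall \cite{W76} and Kopylov \cite{K77}. Kopylov also showed that graphs of the form $W_{m,k,s}$ are extremal for the $2$-connected cycle problem and the connected path problem; see also \cite{BGLS08}. Luo \cite{L18} extended this to the number of cliques, and Chakraborti and Chen \cite{CC24} obtained exact clique counts without connectivity assumptions. Each of these results concerns one particular parameter.

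\subsection{Feasible parameters}

For distinct vertices $u,v$ of $G$, the \emph{Kelmans operation} $u\to v$ \cite{K81} replaces every edge $uw$ with $w\notin N[v]$ by $vw$. The result is denoted by $G[u\to v]$.

\begin{definition}
A real-valued isomorphism invariant $\cP$ is \emph{monotone} if\\
(I) $\cP(G)\leq\cP(G[u\to v])$ for all $G,u,v$.\\
It is \emph{feasible} if, in addition,\\
(II) $\cP(G)<\cP(G+e)$ for every non-edge $e$ of $G$.\\
It is \emph{weakly feasible} if it satisfies (I), and (II) with $\leq$ in place of $<$.
\end{definition}

In \cite{ALNS} these conditions are imposed on connected graphs only, so that the spectral radius is feasible. Our results on classes of connected graphs hold under either convention: the comparisons we make there pass only through connected graphs, while the parameters we construct satisfy the conditions on all graphs of the given order. Graphs of different orders are never compared. A graph maximizing $\cP$ in a class is called \emph{extremal}.

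\begin{thm}[Ai, Lei, Ning and Shi \cite{ALNS}]\label{thm:ALNS}
Let $n\geq k\geq5$ and let $\cP$ be feasible. Every extremal graph among the $2$-connected $\Ck$-free graphs of order $n$ is $W_{n,k,s}$ for some $2\leq s\leq\lfloor (k-1)/2\rfloor$.
\end{thm}

The same paper treats connected graphs with no $P_k$ or with bounded matching number. Liu, Ning and Wang \cite{LNW} added a minimum degree condition for Hamilton cycles and paths. Shen and Zhang \cite{SZ} did so for all $k$, still for $2$-connected $\Ck$-free graphs and connected $P_k$-free graphs; their matching theorem also covers disconnected graphs. The following question comes from the concluding remarks of \cite{ALNS}.

\begin{prob}\label{prob}
Which graphs are extremal for feasible parameters among connected $\Ck$-free graphs, or among all $\Ck$-free graphs?
\end{prob}

\subsection{Degree power problems}

Caro and Yuster \cite{CY00} found the maximum of $\sum_v d(v)^\gamma$, for integers $\gamma\geq2$, over $P_k$-free graphs of large order $n$. Ai, He, Liu and Ning \cite{AHLN} showed that $n\geq10k$ suffices, and Shen and Zhang \cite{SZ} settled every $n$ for real $\gamma\geq2$. We treat all nondecreasing convex functions of the degrees, for cycles as well as paths.

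\subsection{Terminology and notation}

We write $|G|$, $e(G)$, $\delta(G)$, $\omega(G)$, $\nu(G)$ and $c(G)$ for the order, size, minimum degree, clique number, matching number and circumference, and $p(G)$ for the order of a longest path. The symbols $\cup$ and $\vee$ denote union (disjoint, unless the graphs are subgraphs of a given graph) and join. A \emph{block} is a bridge or a maximal $2$-connected subgraph. A component is \emph{nontrivial} if it has an edge. A vertex is \emph{universal} if it is adjacent to all others. The \emph{bouquet} of graphs $B_1,\dots,B_q$, each having a universal vertex, is obtained by identifying one universal vertex from each.

Vertices $u,v$ are \emph{comparable} if $N(u)\subseteq N[v]$ or $N(v)\subseteq N[u]$. A graph is \emph{threshold} if every two vertices are comparable. (This is the standard meaning, which differs from that in \cite{ALNS}.) The graph $W_{m,k,s}$ is threshold and $P_{k+1}$-free, has clique number $k-s$, and has matching number at most $\lfloor k/2\rfloor$.

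Let $m\geq k$ and $s\geq2$, and let $Z$ be the independent set of order $m-k+s\geq s$ in the definition of $W_{m,k,s}$. Then $W_{m,k,s}$ is $s$-connected, has minimum degree $s$ and has circumference $k-1$. A longest cycle is formed by the clique of order $k-s$ and any $s-1$ vertices of $Z$. Any new edge lets us insert one more vertex of $Z$, so $W_{m,k,s}$ is an edge-maximal $\Ck$-free graph.

\subsection{Outline}

Section \ref{sec:main} states the results. Section \ref{sec:order} translates them into statements about a partial order, and Section \ref{sec:impl} gives applications. The main proofs are in Section \ref{sec:proofs}, and Section \ref{sec:remarks} records what remains open.

\section{Our contributions}\label{sec:main}

Let $\mathcal{C}(n,k,b,d)$ be the class of connected $\Ck$-free graphs of order $n$ with at most $b$ blocks, each of minimum degree at least $d$.

\begin{thm}\label{thm:cycle}
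Let $n\geq k\geq5$ and $b,d\geq1$. A graph $G\in\mathcal{C}(n,k,b,d)$ is extremal in this class for some feasible parameter if and only if
\begin{itemize}
\item[(a)] every block of $G$ is complete or is $W_{m,k,s}$ with $m\geq k$ and $2\leq s\leq\lfloor(k-1)/2\rfloor$, and
\item[(b)] any two blocks $B,B'$ satisfy $\omega(B)+\omega(B')\geq k+2$, unless they are $K_{k-1}$ and $K_2$.
\end{itemize}
It is the unique extremal graph for some feasible parameter if and only if, in addition, it has a universal vertex.
\end{thm}

The case $b=1$ contains Theorem \ref{thm:ALNS} and its minimum degree version in \cite{SZ}. The case $b=n-1$, $d=1$ solves Problem \ref{prob} for connected graphs. The answer for general graphs is the same, since joining components by bridges creates no cycle. The theorem also holds for the class of $d$-edge-connected $\Ck$-free graphs, because this class lies in $\mathcal{C}(n,k,n-1,d)$ and contains every member satisfying (a). Our proof that (a) and (b) are necessary uses (I) only for adjacent vertices $u,v$.

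Let $\mathcal{D}(n,k,b,d)$ be the class of $P_k$-free graphs of order $n$ with at most $b$ components and minimum degree at least $d$.

\begin{thm}\label{thm:path}
Let $n\geq k\geq4$, $b\geq1$ and $d\geq0$. A graph $G\in\mathcal{D}(n,k,b,d)$ is extremal in this class for some feasible parameter if and only if
\begin{itemize}
\item[(a)] every component is complete or is $W_{m,k-1,s}$ with $m\geq k$ and $1\leq s\leq\lfloor k/2\rfloor-1$, and
\item[(b)] any two components $T,T'$ satisfy $\omega(T)+\omega(T')\geq k+1$, unless they are $K_{k-1}$ and $K_1$.
\end{itemize}
Each such graph is the unique extremal graph for some feasible parameter.
\end{thm}

The three constraints studied separately in \cite{ALNS} can also be imposed together.

\begin{thm}\label{thm:all}
Let $\cG$ consist of the connected graphs of order $n\geq2$ that satisfy given upper bounds on $c$, $p$ and $\nu$, any of which may be absent. Let $G$ be extremal in $\cG$ for a feasible parameter. Then every block $B$ of $G$ is complete or is $W_{|B|,c(B)+1,s}$ for some $s\geq2$. The bouquet of the blocks of $G$ lies in $\cG$ and is also extremal.
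\end{thm}

Next we drop (II). Clique numbers no longer suffice to describe the answer, and a packing condition takes their place. For a threshold graph $T$, let $T^{(s)}$ be obtained by deleting $s$ vertices of largest degree (all vertices, if $|T|\leq s$) and then all isolated vertices.

\begin{definition}
Threshold graphs $T,T'$ are \emph{$\ell$-compatible} if, for some integer $0\leq s\leq(\ell-1)/2$, the graph $K_{\ell-2s}$ contains edge-disjoint copies of $T^{(s)}$ and $T'^{(s)}$. Let $\cU_\ell$ be the family of $P_{\ell+1}$-free graphs, including the null graph, in which every component is threshold and no two nontrivial components are $\ell$-compatible.
\end{definition}

\begin{thm}\label{thm:monotone}
Let $k\geq4$ in \textup{(i)} and \textup{(ii)}, and $k\geq5$ in \textup{(iii)} and \textup{(iv)}. Let $\cG$ and $\mathcal{L}\subseteq\cG$ consist of the graphs of order $n$ described in one row of the table.
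\begin{center}\upshape
\begin{tabular}{cll}
 & $\cG$ & $\mathcal{L}$\\ \hline
(i) & connected $P_k$-free graphs & connected $P_k$-free threshold graphs\\
(ii) & $P_k$-free graphs & members of $\cU_{k-1}$\\
(iii) & connected $\Ck$-free graphs & $K_1\vee U$ with $U\in\cU_{k-2}$\\
(iv) & $\Ck$-free graphs & $(K_1\vee U)\cup jK_1$ with $U\in\cU_{k-2}$, $j\geq0$
\end{tabular}
\end{center}
Every member of $\cG$ can be turned into a member of $\mathcal{L}$ by Kelmans operations alone, so every monotone parameter attains its maximum over $\cG$ in $\mathcal{L}$. Conversely, each member of $\mathcal{L}$ is the unique extremal graph in $\cG$ for some monotone parameter.
\end{thm}

Finally, one may wish to bound $\delta(G)$ in Theorem \ref{thm:cycle}, instead of the minimum degree of each block. We determine when conclusion (a) survives this change.

\begin{thm}\label{thm:degree}
Let $n\geq k\geq8$, and consider the connected $\Ck$-free graphs of order $n$ with minimum degree at least $d$.\\
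(i) If $d\leq3$, every extremal graph for a feasible parameter satisfies Theorem \ref{thm:cycle}(a).\\
(ii) If $4\leq d\leq k-2$ and $n=k(k-1)$, the class is nonempty, and for some feasible parameter no extremal graph satisfies Theorem \ref{thm:cycle}(a).
\end{thm}

\section{On feasible parameters and the Kelmans order}\label{sec:order}

For a sequence $\sigma$ of Kelmans operations on $V(G)$, we call $\sigma(G)$, or any graph isomorphic to it, a \emph{compression} of $G$. We write $G\preceq H$ if some compression of $G$ is a spanning subgraph of $H$. For a subgraph $F$ of $G$, the image $\sigma(F)$ is obtained by applying $\sigma$ to $(V(G),E(F))$; we ignore its isolated vertices when convenient.

\begin{lem}\label{lem:basic}
(i) If $F\subseteq G$, then $\sigma(F)\subseteq\sigma(G)$.\\
(ii) If $u,v$ are comparable, then $G[u\to v]\cong G$. Otherwise the operation strictly increases $\sum_x f(d(x))$ for every strictly convex $f$.\\
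(iii) The compressions of $G\cup K_1$ and of $K_1\vee G$ are the graphs $G'\cup K_1$ and $K_1\vee G'$, respectively, where $G'$ is a compression of $G$.\\
(iv) If $G$ has at most one nontrivial component, then so does every compression of $G$.
\end{lem}

\begin{proof}
Outside $\{u,v\}$, the operation gives $v$ the union and $u$ the intersection of the two neighborhoods. This proves (i). It also shows that for comparable vertices the operation does nothing or interchanges $u$ and $v$. For incomparable vertices, the two degrees change from $(z+x,z+y)$ to $(z,z+x+y)$ with $x,y\geq1$, and the other degrees are unchanged. This proves (ii). Isolated and universal vertices are comparable with all others, which gives (iii). For (iv), we may assume that $u,v$ both lie in the nontrivial component $C$. Then $C[u\to v]-u$ arises from $C$ by identifying $u$ with $v$, so it is connected.
\end{proof}

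It follows that $\preceq$ is a partial order on isomorphism classes, and that $G\preceq H$ exactly when $H$ can be reached from $G$ by Kelmans operations and edge additions in any order. Every graph has a threshold compression, and every compression of a threshold graph is isomorphic to it.

\begin{lem}\label{lem:order}
Let $\cG$ be a class of graphs of order $n$ and let $G\in\cG$.\\
(i) $G$ is extremal for some feasible parameter if and only if no $H\in\cG$ satisfies $G\preceq H$ and $e(G)<e(H)$.\\
(ii) $G$ is the unique extremal graph for some feasible parameter if and only if it is $\preceq$-maximal in $\cG$.\\
(iii) $G$ is the unique extremal graph for some monotone parameter if and only if every compression of $G$ in $\cG$ is isomorphic to $G$.
\end{lem}

\begin{proof}
Necessity follows from (I) and (II). For sufficiency in (i) and (ii), put $\cP_G(H)=e(H)+n^2$ if $G\preceq H$, and $\cP_G(H)=e(H)$ otherwise. This parameter is feasible, and its extremal graphs are the graphs of largest size among those $H\in\cG$ with $G\preceq H$. For (iii), use the indicator function of the compressions of $G$.
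\end{proof}

\section{Implications}\label{sec:impl}

\subsection{Weakly feasible parameters and graphs of given size}

A weakly feasible parameter attains its maximum at a $\preceq$-maximal graph. Hence in $\mathcal{C}(n,k,b,d)$ it is maximized by a bouquet satisfying (a) and (b) of Theorem \ref{thm:cycle}, and none of these bouquets can be omitted from the list.

Kelmans operations preserve the size and do not increase the matching number \cite{AF85}. So Theorem \ref{thm:monotone} gives the following.

\begin{thm}
Let $\cG$ and $\mathcal{L}$ be as in Theorem \ref{thm:monotone}. If $\cG$ has members with exactly $m$ edges and matching number at most $\mu$, then every monotone parameter attains its maximum over these members in $\mathcal{L}$.
\end{thm}

For example, among connected $P_k$-free graphs of given order and size, some threshold graph maximizes the spectral radius, and the same holds for the number of $r$-cliques. Both parameters are monotone \cite{ALNS}. Since the complement of $G[u\to v]$ is $\overline{G}[v\to u]$, the statement also holds for the number of independent $r$-sets, which violates (II).

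\subsection{Degree power of graphs}

Put $D_f(G)=\sum_v f(d(v))$, where $f$ is defined on the nonnegative integers. For $n=a\ell+r$ with $0\leq r<\ell$, put $R_{n,\ell}=aK_\ell\cup K_r$. For $f(x)=x^\gamma$ with $\gamma\geq2$, part (i) below is \cite[Theorem 2.9]{SZ}.

\begin{thm}
Let $f$ be strictly increasing and strictly convex, and let $n\geq k$.\\
(i) If $k\geq4$, every $P_k$-free graph of order $n$ maximizing $D_f$ is $R_{n,k-1}$ or $W_{n,k-1,\lfloor k/2\rfloor-1}$.\\
(ii) If $k\geq5$, every $\Ck$-free graph of order $n$ maximizing $D_f$ is $K_1\vee R_{n-1,k-2}$ or $W_{n,k,\lfloor(k-1)/2\rfloor}$.\\
If $f$ is only nondecreasing and convex, then in each case one of the two graphs attains the maximum.
\end{thm}

\begin{proof}
(i) We may assume $f(0)=0$. Put $\ell=k-1$ and $t=\lfloor(\ell-1)/2\rfloor$, and let $G$ be extremal. By Lemma \ref{lem:basic}(ii), $D_f$ is feasible. For $m>\ell$,
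\[
D_f(W_{m,\ell,s})=sf(m-1)+(\ell-2s)f(\ell-s-1)+(m-\ell+s)f(s)
\]
is strictly convex in $s\in\{0,\dots,t\}$. Indeed, each of the last two terms is a product of nonnegative convex functions that are monotone in the same direction, and the last is strictly convex. So, by Theorem \ref{thm:path}, every component of $G$ is complete or is $W_{m,\ell,t}$ with $m>\ell$.

Let $\varepsilon=2(f(t+1)-f(t))$ if $\ell$ is even and $\varepsilon=0$ otherwise. Put $\kappa(0)=0$, and for $m\geq1$ put
\[
\kappa(m)=mf(m-1),\qquad \varphi(m)=tf(m-1)+(m-t)f(t)+\varepsilon .
\]
Both functions are strictly convex. Also $\kappa(m)=D_f(K_m)$, and $\varphi(m)=D_f(W_{m,\ell,t})$ for $m\geq t+2$. If two components differ from $K_\ell$, we can change their orders by $+1$ and $-1$ in either direction, keeping their types, and one direction increases $D_f$. Hence $G=R_{n,\ell}$ or $G=jK_\ell\cup W_{m,\ell,t}$ with $m>\ell$.

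In the latter case put $\mu=f(\ell-1)$, so that $D_f(G)=\varphi(m)+(n-m)\mu$. If $\varphi(m)-\varphi(m-1)\geq\mu$, then $j=0$, since otherwise $\varphi(n)>D_f(G)$. So assume that all increments of $\varphi$ up to $m$ are less than $\mu$. Take $1\leq r\leq\ell$ with $r\equiv m\pmod\ell$; then $m-r\geq3$. We obtain a contradiction by showing that
\begin{equation}\label{eq:deg}
\varphi(m)<\kappa(r)+(m-r)\mu=D_f(R_{m,\ell}).
\end{equation}
We have $\varphi(r)-\kappa(r)=\varepsilon+(r-t)(f(t)-f(r-1))\leq\varepsilon$, which gives \eqref{eq:deg} if $\varepsilon=0$. If $r\geq t+2$, then $\varphi(r)=D_f(W_{r,\ell,t})\leq\kappa(r)$, and \eqref{eq:deg} holds again. Otherwise $\ell=2t+2$ and $r\leq t+1$. Then each of the first two increments after $r$ is at most
\[
t\bigl(f(t+2)-f(t+1)\bigr)+f(t)\leq f(2t+1)-f(t+1)+f(t)=\mu-\varepsilon/2,
\]
and \eqref{eq:deg} follows.

(ii) An extremal graph is connected. By Lemma \ref{lem:basic}(ii) and Lemma \ref{lem:universal} below, it has a universal vertex. So it is $K_1\vee U$, where $U$ maximizes $D_g$, with $g(x)=f(x+1)$, among $P_{k-1}$-free graphs of order $n-1$. Now apply (i).

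For the last assertion, use $f(x)+\eta x^2$ and let $\eta\to0^+$.
\end{proof}

This covers all degree powers with $\gamma\geq1$. With $f(x)=\binom{x}{r}$, it also gives the maximum number of stars $K_{1,r}$ for every $n$.

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Kelmans operation and related lemmas}

An \emph{elementary step} is an edge addition or a Kelmans operation on two adjacent vertices. Elementary steps preserve connectedness.

\begin{lem}[Gao and Hou \cite{GH19}]\label{lem:GH}
If $uv\in E(G)$, then $c(G[u\to v])\leq c(G)$.
\end{lem}

\begin{lem}\label{lem:universal}
Kelmans operations on adjacent vertices turn any connected graph into a graph with a universal vertex, without increasing $c$ or $p$.
\end{lem}

\begin{proof}
Fix a vertex $v$. While $v$ is not universal, some neighbor $u$ of $v$ has a neighbor outside $N[v]$, and $u\to v$ increases $d(v)$. Apply Lemma \ref{lem:GH} to $G$ and to $K_1\vee G$, noting that $c(K_1\vee G)=p(G)+1$ when $G$ has an edge.
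\end{proof}

\begin{lem}\label{lem:blocks}
Let $G$ be connected, let $B$ be a connected union of blocks of $G$, and let $B^*$ arise from $B$ by elementary steps. Applied to $G$, these steps give a connected graph whose blocks are those of $B^*$ and copies of the blocks of $G$ outside $B$. Vertices outside $B$ keep their degrees. If all blocks of $G$ are threshold, then Kelmans operations on adjacent vertices turn $G$ into the bouquet of its blocks.
\end{lem}

\begin{proof}
Each component of $G-V(B)$ has exactly one neighbor in $B$. An operation $u\to v$ inside $B$ merely reattaches to $v$ the components attached to $u$. For the last assertion, use Lemma \ref{lem:universal}: each operation takes place inside a block and replaces it by an isomorphic one.
\end{proof}

A \emph{$(k,s)$-ordering} of a graph is a vertex ordering in which every vertex after the first $k-s$ has at most $s$ earlier neighbors. Compression along such an ordering is due to Liu, Ning and Wang \cite{LNW} and Shen and Zhang \cite{SZ}. We need a version that uses only elementary steps.

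\begin{lem}\label{lem:ordering}
Let $1\leq s\leq(k-1)/2$. A graph of order $m\geq k-s$ with a $(k,s)$-ordering can be turned into $W_{m,k,s}$ by elementary steps.
\end{lem}

\begin{proof}
Add edges so that the first $k-s$ vertices form a clique and every later vertex has exactly $s$ earlier neighbors. Let $S$ consist of the first $s$ vertices. Let $x$ be the first later vertex whose set of earlier neighbors is not $S$. Choose an earlier neighbor $u\notin S$ of $x$ and a non-neighbor $v\in S$. The vertex $v$ is universal among the vertices before $x$. So $uv$ is an edge, and $u\to v$ changes no edge among those vertices. The operation preserves the number of earlier neighbors of every vertex and gives $x$ one more neighbor in $S$. Repeating this, we reach $W_{m,k,s}$.
\end{proof}

The next lemma shows that two large cliques cannot be brought into one block, whatever the intermediate graphs are.

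\begin{lem}\label{lem:cliques}
Let $Q,Q'$ be complete subgraphs of $G$ with at most one common vertex and $|Q|+|Q'|\geq k+2$. If $\sigma(G)\subseteq H$ and $H$ is $\Ck$-free, then the cliques $\sigma(Q)$ and $\sigma(Q')$ lie in different blocks of $H$.
\end{lem}

\begin{proof}
Put $a=|Q|$ and $a'=|Q'|$. Both are less than $k$, hence both are at least $3$. The operation $u\to v$ changes a clique only if it contains $u$ but not $v$, and then it replaces $u$ by $v$.

For $1\leq j\leq\min\{a,a'\}$, let $J_j$ consist of cliques $X,X'$ of orders $a,a'$ with $X\cap X'=\{w_1,\dots,w_j\}$, further vertices $u_2,\dots,u_j$ with $N(u_i)=\{w_1,\dots,w_{i-1}\}$, and any number of isolated vertices. Two vertices of $J_j$ are comparable unless one is some $x\in X\setminus X'$ and the other is some $y\in X'\setminus X$. For such a pair, $x\to y$ produces $J_{j+1}$, with $w_{j+1}=y$ and $u_{j+1}=x$, and $y\to x$ is symmetric. So every compression of $J_2$ is some $J_j$ with $j\geq2$. Such a graph contains the cycle
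\[
w_1\,u_3\,w_2\,u_4\,w_3\cdots u_j\,w_{j-1}\,(X\setminus X')\,w_j\,(X'\setminus X)\,w_1
\]
of length $a+a'-2\geq k$. (For $j=2$ the initial part is just $w_1$.)

Suppose that the images of $Q$ and $Q'$ share two vertices at some stage of $\sigma$. Just before this first happens their union is $J_1$, and the next operation turns that subgraph into $J_2$. By Lemma \ref{lem:basic}(i), $H$ contains a compression of $J_2$, a contradiction.

Thus $\sigma(Q)$ and $\sigma(Q')$ share at most one vertex. Suppose that they lie in one block. If they are disjoint, they are joined by two disjoint paths. Otherwise they are joined by a path avoiding their common vertex. In both cases some cycle contains all their vertices, and its length is at least $a+a'-1>k$, a contradiction.
\end{proof}

\subsection{Kopylov's operation and related lemmas}

Let $H(G;\alpha)$ be what remains of $G$ after repeatedly deleting vertices of degree at most $\alpha$. It contains every subgraph of minimum degree greater than $\alpha$.

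\begin{lem}[Kopylov \cite{K77}]\label{lem:Kop}
If $P$ is a path with ends $x\neq y$ in a $2$-connected graph $G$, then
$c(G)\geq\min\{|P|,\,|N(x)\cap V(P)|+|N(y)\cap V(P)|\}$.
\end{lem}

The following lemma handles a single block. Part (i) is Kopylov's argument \cite{K77}, and part (ii) is the equality case behind the theorems of \cite{ALNS,SZ}. We include short proofs.

\begin{lem}\label{lem:oneblock}
Let $B$ be a $2$-connected $\Ck$-free graph of order $m\geq k\geq5$, and let $t=\lfloor(k-1)/2\rfloor$.\\
(i) $B$ has a $(k,s)$-ordering for some $s$ with $2\leq\delta(B)\leq s\leq t$. If $B$ is edge-maximal, we may also require that $s=t$ or $K_{k-s}\subseteq B$.\\
(ii) For this $s$, either $e(B)<e(W_{m,k,s})$ or $B\cong W_{m,k,s}$.
\end{lem}

\begin{proof}
(i) The last vertex of a $(k,s)$-ordering shows that $\delta(B)\leq s$. An ordering of a supergraph also serves for $B$, so we may assume that $B$ is edge-maximal. Write $H_\alpha=H(B;\alpha)$.

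We claim that if $\alpha+\beta\geq k-2$, then any distinct $x\in H_\alpha$ and $y\in H_\beta$ are adjacent. Otherwise choose a nonadjacent such pair and an $(x,y)$-path $P$ with $|P|$ as large as possible. By edge-maximality, $|P|\geq k$. A neighbor of $x$ in $H_\alpha$ outside $P$ would be adjacent to $y$, by the choice of $P$, and would close a long cycle. So $x$ has at least $\alpha+1$ neighbors on $P$, and likewise $y$ has at least $\beta+1$. This contradicts Lemma \ref{lem:Kop}.

If $H_t$ is empty, take $s=t$ and reverse the order of deletion. Otherwise $H_t$ is a clique by the claim, of order $r\geq t+2$. Since $B$ is $2$-connected and $m\geq k$, we have $r\leq k-2$. Put $s=k-r$, so that $2\leq s\leq t$. As $H_t\subseteq H_{r-2}$, the claim shows that a vertex of $H_s$ outside $H_t$ would extend $H_t$ to a larger clique, which is impossible. Hence $H_s=H_t$. List this clique first, and then the deleted vertices in reverse order.

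(ii) Suppose that $e(B)\geq e(W_{m,k,s})$. Then the first $k-s$ vertices form a clique $Q$, and every later vertex has exactly $s$ earlier neighbors.

Let $Z$ consist of the next $s$ vertices. Let $\Gamma$ arise from $B[Q\cup Z]$ by repeatedly joining nonadjacent vertices with degree sum at least $k$. By the Bondy--Chv\'atal theorem \cite{BC76}, this process preserves non-Hamiltonicity of a graph of order $k$. If some $z\in Z$ had $d_\Gamma(z)>s$, it would be adjacent to all of $Q$. Then all of $Q$ would be adjacent to all of $Z$, so $\delta(\Gamma)\geq k-s>k/2$ and $\Gamma$ would be complete. Hence all vertices of $Z$ have degree $s$ in $\Gamma$. In particular, none has a later neighbor in $Z$, so $Z$ is independent. A vertex of $Q$ with a neighbor in $Z$ is adjacent in $\Gamma$ to all of $Z$. Thus all vertices of $Z$ have the same neighborhood $S\subseteq Q$ in $B[Q\cup Z]$.

We now add the remaining vertices in order. Suppose that the current graph consists of $Q$ and an independent set $Z$ of at least $s$ vertices with neighborhood $S$, and let $x$ be next. If $x$ has two neighbors $y,y'\in Z$, take a $(k-1)$-cycle through $y$ avoiding $y'$ and replace $y$ by $yxy'$, a contradiction. Otherwise choose $s-1\geq1$ vertices of $Z$, including any neighbor of $x$. The previous paragraph, applied to these vertices, $x$ and $Q$, shows that the earlier neighbors of $x$ form $S$. So $B\cong W_{m,k,s}$.
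\end{proof}

\subsection{Merging threshold graphs}

We show that two threshold graphs can be merged without creating $P_{\ell+1}$ exactly when they are $\ell$-compatible.

\begin{lem}\label{lem:merge}
If $T,T'$ are $\ell$-compatible, then $T\cup T'$ has a $P_{\ell+1}$-free threshold compression.
\end{lem}

\begin{proof}
Take $s$ as in the definition. Let $S,S'$ be the deleted sets of vertices of largest degree, say with $|S'|\leq|S|\leq s$. Fix an injection $x'\mapsto x$ from $S'$ to $S$, and perform the operations $x'\to x$ in turn. Every new edge has an end in $S$. When $x'\to x$ is performed, $x$ has no neighbor in $V(T')$, so all edges from $x'$ to $V(T')$ move to $x$. Afterwards, the edges avoiding $S$ are exactly those of $T^{(s)}\cup T'^{(s)}$.

The edge-disjoint copies give a homomorphism $\psi:T^{(s)}\cup T'^{(s)}\to K_{\ell-2s}$ that is injective on edges. Perform $y'\to y$ for each pair $y\in T^{(s)}$, $y'\in T'^{(s)}$ with $\psi(y)=\psi(y')$. On the graph with $S$ deleted, $\psi$ remains a homomorphism injective on edges. So in that graph $y$ and $y'$ are nonadjacent and have no common neighbor, and $y'$ becomes isolated. In the end the edges avoiding $S$ span at most $\ell-2s$ vertices. Hence we have a subgraph of some $W_{m,\ell,s}$.

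Compress it further to a threshold graph. By Lemma \ref{lem:basic}(i) and (ii), the result still lies in a copy of $W_{m,\ell,s}$, so it is $P_{\ell+1}$-free.
\end{proof}

For the converse we use linear algebra. The description of shifting as a limit of linear maps on the exterior algebra is known; see Murai and Hibi \cite{MH} and Knutson \cite{Kn}. The comparison of two flags in Lemma \ref{lem:thin2} is a standard device in Schubert calculus.

Let $V=\mathbb{R}^{V(G)}$, with standard basis $(e_x)$, and put
\[
L(G)=\operatorname{span}\{e_x\wedge e_y: xy\in E(G)\}\subseteq\Lambda^2V .
\]
A subspace $L\subseteq\Lambda^2V$ is \emph{$(s,r)$-thin} if there are a subspace $Y\subseteq V$ of codimension at most $s$ and a linear map $\phi:Y\to\mathbb{R}^r$ such that $\Lambda^2\phi$ is injective on $L\cap\Lambda^2Y$. We call $G$ $(s,r)$-thin if $L(G)$ is. If deleting at most $s$ vertices from $G$ leaves at most $r$ non-isolated vertices, then $G$ is $(s,r)$-thin: take a coordinate subspace and a coordinate projection.

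\begin{lem}\label{lem:thin1}
If a compression of $G$ is $(s,r)$-thin, then so is $G$.
\end{lem}

\begin{proof}
It suffices to consider $G[u\to v]$. For $\eta\neq0$, let $g_\eta$ be the automorphism of $V$ that sends $e_u$ to $e_v+\eta e_u$ and fixes the other basis vectors. The image of $L(G)$ under $\Lambda^2g_\eta$ has a basis consisting of $(e_v+\eta e_u)\wedge e_w$ for the edges $uw$ with $w\notin N[v]$, and $e_x\wedge e_y$ for all other edges $xy$. As $\eta\to0$, this basis tends to the standard basis of $L(G[u\to v])$. Meeting the fixed subspace $\ker\Lambda^2\phi$ trivially is an open condition, so the image is thin for small $\eta\neq0$. Thinness is invariant under automorphisms of $V$, so $L(G)$ is thin.
\end{proof}

\begin{lem}\label{lem:thin2}
Let $T,T'$ be vertex-disjoint threshold subgraphs of an $(s,r)$-thin graph. Then $K_r$ contains edge-disjoint copies of $T^{(s)}$ and $T'^{(s)}$.
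\end{lem}

\begin{proof}
Let $Y$ and $\phi$ witness thinness. Number the vertices of $T$ as $1,2,\dots$ by nonincreasing degree. Then $N(j)\subseteq N[i]$ for $i<j$. Hence
\begin{equation}\label{eq:shifted}
ij\in E(T),\quad i<j,\quad i_0\leq i,\quad j_0\leq j,\quad i_0\neq j_0\qquad\Longrightarrow\qquad i_0j_0\in E(T).
\end{equation}
With $F_i=\operatorname{span}(e_1,\dots,e_i)$, this says that $F_i\wedge F_j\subseteq L(T)$ for every edge $ij$.

The vertices of $T^{(s)}$ are $s+1,\dots,s+q$ for some $q\geq0$. Rename them $1,\dots,q$. Then $T^{(s)}$ satisfies \eqref{eq:shifted}, and its vertex $1$ is universal if $q>0$. Since $\dim(F_{s+i}\cap Y)\geq i$, there are linearly independent vectors $y_i\in F_{s+i}\cap Y$ for $1\leq i\leq q$. For each edge $ij$ of $T^{(s)}$ we have $y_i\wedge y_j\in L(T)\cap\Lambda^2Y$. Choose vectors $y'_i$ for $T'$ in the same way. The two families have disjoint supports, so together they are independent.

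Put $z_i=\phi(y_i)$ and $z'_i=\phi(y'_i)$. By thinness, the elements
\begin{equation}\label{eq:indep}
z_i\wedge z_j\quad(ij\in E(T^{(s)})),\qquad z'_i\wedge z'_j\quad(ij\in E(T'^{(s)}))
\end{equation}
are linearly independent in $\Lambda^2\mathbb{R}^r$. They include $z_1\wedge z_2,\dots,z_1\wedge z_q$, so the $z_i$ are independent. The same holds for the $z'_i$. Extend the chains $Z_i=\operatorname{span}(z_1,\dots,z_i)$ and $Z'_i=\operatorname{span}(z'_1,\dots,z'_i)$ to complete flags of $\mathbb{R}^r$.

Any two complete flags have a common adapted basis (the Bruhat decomposition). That is, there are a basis $b_1,\dots,b_r$ and a permutation $\pi$ such that $Z_i=\operatorname{span}(b_1,\dots,b_i)$ and $Z'_i=\operatorname{span}(b_{\pi(1)},\dots,b_{\pi(i)})$ for all $i$. By \eqref{eq:shifted}, the first family in \eqref{eq:indep} spans
\[
\sum_{ij\in E(T^{(s)})}Z_i\wedge Z_j=\operatorname{span}\{b_i\wedge b_j: ij\in E(T^{(s)})\}.
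\]
Likewise the second spans $\operatorname{span}\{b_{\pi(i)}\wedge b_{\pi(j)}: ij\in E(T'^{(s)})\}$. These spaces meet trivially, so $i\mapsto i$ and $i\mapsto\pi(i)$ give edge-disjoint copies in $K_r$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Write $\cG=\mathcal{C}(n,k,b,d)$.

\emph{Necessity.} Let $G$ be extremal for a feasible parameter. Then elementary steps cannot lead from $G$ to a member of $\cG$ with more edges. In particular, blocks of order less than $k$ are complete. By Lemmas \ref{lem:blocks}, \ref{lem:ordering} and \ref{lem:oneblock}(i), a block $B$ of order $m\geq k$ can be replaced by $W_{m,k,s}$ with $s\geq\delta(B)\geq\max\{2,d\}$. The resulting graph is in $\cG$, so $B\cong W_{m,k,s}$ by Lemma \ref{lem:oneblock}(ii). This proves (a).

By Lemma \ref{lem:blocks}, the bouquet of the blocks of $G$ is also extremal. So a unique extremal graph has a universal vertex. Moreover, in proving (b) we may assume that $G$ has a universal vertex $w$.

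Suppose that blocks $B,B'$ violate (b), and put $m=|B|+|B'|-1$. If $m<k$, we can complete $B\cup B'$ to a clique, a contradiction. So $m\geq k$. We claim that, after possibly interchanging $B$ and $B'$,
\[
B\cong W_{|B|,k,s}\quad\text{and}\quad\omega(B')\leq s+1\quad\text{for some $s$ with }\max\{2,d\}\leq s\leq(k-1)/2 .
\]
If one of the blocks is not complete, call it $B$; the claim follows from (a) and $\omega(B)+\omega(B')\leq k+1$. If both are complete, let $|B|\geq|B'|$. Then $|B|+|B'|=k+1$, and $|B'|\geq3$ because the pair is not $K_{k-1},K_2$. So $s=|B'|-1$ works, as $B=K_{k-s}=W_{k-s,k,s}$.

Order $B'$ by listing a maximum clique first, beginning with $w$. By (a), each vertex has at most $\omega(B')-1\leq s$ earlier neighbors, and the second vertex has only one. Append $B'-w$, in this order, to a $(k,s)$-ordering of $B$. This gives a $(k,s)$-ordering of $B\cup B'$ and shows that $e(B\cup B')<e(W_{m,k,s})$. By Lemmas \ref{lem:blocks} and \ref{lem:ordering}, we can replace $B\cup B'$ by the single block $W_{m,k,s}$. This is a contradiction, and (b) follows.

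\emph{Sufficiency.} Let $G$ satisfy (a) and (b), and let $\sigma(G)\subseteq H\in\cG$. We show that $H$ has the same blocks as $G$, up to isomorphism. Recall that $\sum(|B|-1)=n-1$, where the sum is over the blocks of any connected graph of order $n$.

Let $B_1,\dots,B_q$ be the $2$-connected blocks of $G$. They are threshold, so $\sigma(B_i)\cong B_i$, and $\sigma(B_i)$ lies in a block $H_i$ of $H$. By (b) and Lemma \ref{lem:cliques}, applied to maximum cliques of the $B_i$, the blocks $H_i$ are distinct.

If $G$ has no bridge, then
\[
n-1=\sum_i(|B_i|-1)\leq\sum_i(|H_i|-1)\leq n-1 .
\]
So $H$ has no other blocks and $\sigma(B_i)$ spans $H_i$. Since $B_i$ is complete or edge-maximal $\Ck$-free, $H_i\cong B_i$.

If $G$ has a bridge, then by (b) all its other blocks are $K_{k-1}$. A copy of $K_{k-1}$ in a $\Ck$-free graph is a whole block, so $H_i\cong K_{k-1}$ for all $i$. The same count shows that $H$ has exactly one further block, a bridge.

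In both cases $e(H)=e(G)$, and Lemma \ref{lem:order}(i) applies. If $G$ has a universal vertex, then so does $H$, by Lemma \ref{lem:basic}(iii). Both are then the bouquet of the same blocks, so $H\cong G$ and Lemma \ref{lem:order}(ii) applies.
\end{proof}

It is observed in \cite{ALNS} that joining a vertex need not preserve inequalities between values of a feasible parameter. It does preserve $\preceq$, and this lets us deduce the path theorem from the cycle theorem.

\begin{proof}[Proof of Theorem \ref{thm:path}]
The map $G\mapsto K_1\vee G$ is a bijection from $\mathcal{D}(n,k,b,d)$ onto the members of $\mathcal{C}(n+1,k+1,b,d+1)$ that have a universal vertex. By Lemma \ref{lem:basic}(iii), $K_1\vee G\preceq H$ if and only if $H\cong K_1\vee G'$ with $G\preceq G'$. Elementary steps on $K_1\vee G$ correspond to elementary steps on $G$ or to relabelings. The blocks of $K_1\vee G$ are the graphs $K_1\vee T$, where $T$ is a component of $G$. Finally, $\omega(K_1\vee T)=\omega(T)+1$ and $K_1\vee W_{m,k-1,s}=W_{m+1,k+1,s+1}$. The result follows from Theorem \ref{thm:cycle} and Lemma \ref{lem:order}.
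\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $B_1,\dots,B_q$ be the blocks of $G$. Put $c_i=c(B_i)$, with $c_i=2$ for a bridge, and assume $c_1\geq c_2\geq\cdots$. If $c_i=|B_i|$, let $B_i^*=K_{c_i}$. Otherwise $B_i$ is $2$-connected and non-Hamiltonian, so $c_i\geq4$; let $B_i^*=W_{|B_i|,c_i+1,s_i}$, with $s_i$ given by Lemma \ref{lem:oneblock}. Let $G^*$ be the bouquet of the $B_i^*$. By Lemmas \ref{lem:blocks}, \ref{lem:ordering} and \ref{lem:oneblock}, elementary steps lead from $G$ to $G^*$, and $e(G^*)>e(G)$ unless $B_i\cong B_i^*$ for all $i$. So it suffices to prove $G^*\in\cG$.

Clearly $c(G^*)=c(G)$. Write $G^*=K_1\vee(T_1\cup\dots\cup T_q)$, where $T_i$ is $K_{c_i-1}$ or $W_{|B_i|-1,c_i-1,s_i-1}$. Then $p(T_i)\leq c_i-1$ and $\nu(T_i)\leq\lfloor(c_i-1)/2\rfloor$.

If $q\geq2$, then $p(G^*)\leq c_1+c_2-1\leq p(G)$, since one path of $G$ covers a longest cycle (or the bridge) of each of $B_1$ and $B_2$. If $q=1$, then either $p(G)=n$ or $p(G^*)\leq c_1+1\leq p(G)$.

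Put $h=\sum_i\lfloor(c_i-1)/2\rfloor$, so that $\nu(G^*)\leq h+1$. Given a vertex $x$ of $G$, remove from each block its vertex nearest to $x$. The remaining parts are disjoint and avoid $x$, and the $i$th contains a path of order $c_i-1$. Hence $\nu(G-x)\geq h$ for every $x$. If $\nu(G)\geq h+1$, we are done. Otherwise $\nu(G-x)=\nu(G)=h$ for every $x$. By Gallai's lemma \cite{LP86}, a connected graph with this property has order $2h+1$. So $\nu(G^*)\leq h=\nu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By Lemma \ref{lem:order}(iii), we must show two things in each row: every member of $\cG$ has a compression in $\mathcal{L}$, and a member of $\mathcal{L}$ has no other compression in $\cG$. Every graph in a class lies below a $\preceq$-maximal one. So Theorem \ref{thm:path} with $b=1$ and Lemma \ref{lem:order}(ii) give
\begin{equation}\label{eq:below}
F\preceq W_{|F|,k-1,s}\quad\text{for some }1\leq s\leq(k-2)/2
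\end{equation}
for every connected $P_k$-free graph $F$ with $|F|\geq k$.

(i) By Lemma \ref{lem:universal}, we may assume that $G$ has a universal vertex. Then all its compressions are connected. By \eqref{eq:below}, or trivially if $|G|<k$, some compression of $G$ lies in a $P_k$-free threshold graph $W$. Compress it further to a threshold graph. By Lemma \ref{lem:basic}(i) and (ii), the result lies in a copy of $W$, so it is in $\mathcal{L}$. Conversely, a threshold graph has no other compression.

(ii) Apply (i) to each component. While two nontrivial components are $(k-1)$-compatible, apply Lemma \ref{lem:merge} to them. A threshold graph has at most one nontrivial component, so the number of nontrivial components drops. We end in $\cU_{k-1}$.

Conversely, let $G\in\cU_{k-1}$, and suppose that $\sigma(G)$ is $P_k$-free and not isomorphic to $G$. By Lemma \ref{lem:basic}(ii), we may assume that the first operation of $\sigma$ is on an incomparable pair. These vertices lie in different nontrivial components $T,T'$, and the operation joins the two into one. By Lemma \ref{lem:basic}(i) and (iv), $\sigma(T\cup T')$ has a single nontrivial component $F$, and $F$ is $P_k$-free.

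If $|F|<k$, then $\sigma(T\cup T')$ is $(0,k-1)$-thin. Otherwise, by \eqref{eq:below}, it has an $(s,k-1-2s)$-thin compression. By Lemma \ref{lem:thin1}, the graph $T\cup T'$, together with isolated vertices, is $(s,k-1-2s)$-thin for some $0\leq s\leq(k-2)/2$. By Lemma \ref{lem:thin2}, $T$ and $T'$ are $(k-1)$-compatible, a contradiction.

(iii) By Lemma \ref{lem:universal}, we may assume that $G=K_1\vee U$. Such a graph is $\Ck$-free exactly when $U$ is $P_{k-1}$-free. Both assertions follow from (ii) and Lemma \ref{lem:basic}(iii).

(iv) An operation between two nontrivial components glues them at one vertex and leaves an isolated vertex. It does not change the circumference. So we may assume that there is at most one nontrivial component. Both assertions now follow from (iii) and Lemma \ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
(i) An extremal graph is edge-maximal. So its blocks of order less than $k$ are complete, and a block $B$ of order $m\geq k$ is edge-maximal. Take $s$ from Lemma \ref{lem:oneblock}. If $s\geq3$, then replacing $B$ by $W_{m,k,s}$ through Lemmas \ref{lem:blocks} and \ref{lem:ordering} keeps the minimum degree at least $d$. Hence $B\cong W_{m,k,s}$.

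If $s=2$, then $s<\lfloor(k-1)/2\rfloor$, so $B$ contains a clique $Q$ of order $k-2$. By $2$-connectivity, a nontrivial component of $B-Q$ would be joined to $Q$ by two disjoint edges, giving a cycle of length at least $k$. So $B-Q$ is edgeless, and each of its vertices has at least two neighbors in $Q$. If two of them have three or more neighbors in total, we can insert both into a Hamilton cycle of $Q$, which is impossible. Hence $B\cong W_{m,k,2}$.

(ii) Let $B=K_2\vee(K_1\cup K_2\cup K_{k-5})$. This is a non-Hamiltonian graph of order $k$. It is the union of cliques $A_1,A_2,A_3$ of orders $3$, $4$ and $k-3\geq5$, which share an edge. Form $G$ by attaching a block $Q_x\cong K_{k-1}$ at each vertex $x$ of $B$. Then $G$ is $\Ck$-free, $|G|=k(k-1)$ and $\delta(G)=k-2$. Let $H$ be extremal for the parameter $\cP_G$ from the proof of Lemma \ref{lem:order}. We may assume that $\sigma(G)\subseteq H$ for some $\sigma$.

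The cliques $\sigma(A_i)$ share an edge, so they lie in one block $R$ of $H$. By Lemma \ref{lem:cliques}, the $\sigma(Q_x)$ are $k$ distinct blocks other than $R$. Intersecting cliques still intersect after a Kelmans operation. So each $\sigma(Q_x)$ meets $R$, and the unique common vertex lies in some $\sigma(A_i)$.

The remaining blocks $B'$ of $H$ satisfy $\sum(|B'|-1)=k-|R|\leq3$. If there are any, then one of them is an end-block, because $R\cup\bigcup_x\sigma(Q_x)$ is connected. It then contains a vertex of degree at most $3<d$. Hence there are none, $|R|=k$, and $R$ is not complete.

Suppose that $R\cong W_{k,k,s}$. Since $\omega(R)\geq k-3$, we have $s\in\{2,3\}$. The block $R$ has $s$ independent vertices of degree $s<d$ in $R$. Each of them must lie in some $\sigma(Q_x)$, and hence in some $\sigma(A_i)$. This requires $s$ of the cliques $A_i$ to have order at most $s+1$, but only $s-1$ do. So $R$ violates Theorem \ref{thm:cycle}(a).
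\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item Theorem \ref{thm:monotone}(i) has no analogue for $2$-connected $\Ck$-free graphs. The parameter $-e(G)$ is monotone, and $K_{2,n-2}$ has $2n-4$ edges. A $2$-connected threshold graph has two universal vertices, and so has at least $2n-3$ edges.
\item Theorem \ref{thm:all} gives a necessary condition only. We have not determined which collections of blocks occur when several bounds are active at once.
\item By Theorem \ref{thm:degree}, new kinds of blocks appear when cut vertices are allowed and the minimum degree of the whole graph is at least $4$. Describing them remains open.
\end{enumerate}

\end{document}
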